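# Logarithmic barriers and relaxation times below the super-roughening transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the single-site Monte Carlo dynamics of the solid-on-solid model on a disordered substrate, on an $L\times L$ torus. Simulations by Schehr and Rieger gave a dynamical exponent $z\propto1/T$ at low temperature, which they attributed to activation over logarithmic barriers. We prove that the largest energy barrier, which is the limit of $T\ln t_{\rm rel}$ as $T\to0$, is bounded above and below by constant multiples of $\ln L$. We also prove that at each fixed temperature in the glass phase the relaxation time obeys $t_{\rm rel}\le\exp(C\ln^3L/T)$ with high probability, so that the barrier exponent $\psi$ vanishes throughout this phase. Both results rest on the log-concavity of the disorder-averaged law of the surface.

## I. INTRODUCTION

The slow dynamics of pinned elastic systems is usually described by thermal activation over barriers that grow with length as $L^\psi$. One commonly assumes that $\psi$ equals the static free energy exponent $\theta$. This is hard to test, because a barrier is an optimum over all paths in configuration space. For a single line in a random potential, Drossel and Kardar supported the assumption by hierarchical bounds combined with simulations [1].

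Here we consider the solid-on-solid (SOS) model on a disordered substrate,
$$H=\sum_{\langle xy\rangle}(h_x-h_y)^2,\qquad h_x=n_x+d_x,\tag{1}$$
with integer $n_x$ and independent offsets $d_x$ uniform in $[0,1)$. It is a lattice version of the Cardy–Ostlund model [2]. Below $T_g=2/\pi$ the renormalization group (RG) predicts a super-rough glass phase [3]. The statistical tilt symmetry [4] imposes $\theta=0$ there.

Close to $T_g$ the dynamical exponent is known to one loop [5]. Schehr and Rieger [6] simulated the relaxation deeper in the glass phase and found $z\simeq4T^*/T$ below $T^*\simeq0.63\,T_g$. They read this as evidence for barriers of order $\ln L$, as for a particle in a logarithmically correlated potential [7]. A one-loop functional RG calculation later gave the same temperature dependence [8]. There are rigorous results on the statics [9], but we know of none on the barriers beyond the elementary bound $O(L)$. Good upper bounds on relaxation times of integer-valued surfaces are difficult even without disorder, as discussed in Ref. [10].

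In this paper we prove that the barriers are of order $\ln L$, for the periodic boundary conditions and heat bath rule of Ref. [6]. We then show that entropy cannot produce power-law barriers at positive temperature.

Section II contains the definitions. Section III states the two theorems and proves the one on energy barriers. Section IV treats positive temperature, and Section V concludes. Two auxiliary proofs are given in the appendices.

## II. DYNAMICS and DEFINITIONS

Let $\Lambda$ be the torus with $N=L^2$ sites, and let $\beta=1/T\ge1$, a range that contains the glass phase. Throughout, $L$ is large, and $c,C$ are positive constants independent of $L$ and $T$. We write $\mathbb P$ and an overline for probability and average over the disorder.

Configurations that differ by a global integer shift are identified. When a representative is needed we set $n_o=0$ at a fixed site $o$. The Gibbs measure is $\mu(n)=e^{-\beta H}/Z$. Each site proposes, at rate one, a move $n\to n'$ that changes its height by $+1$ or $-1$ with equal probability. The move is accepted with probability $\mu(n')/[\mu(n)+\mu(n')]$. The equilibrium flux from $n$ to $n'$ thus lies between $1/4$ and $1/2$ of $\min\{\mu(n),\mu(n')\}$. The relaxation time $t_{\rm rel}$ is the inverse spectral gap.

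The ground state $h^*=n^*+d$ is almost surely unique. The largest barrier is
$$\Gamma_L=\sup_n\Big[\min_{\text{paths }n\to n^*}\ \max_{n'\in\text{path}}H(n')-H(n)\Big],\tag{2}$$
where paths consist of single moves.

We use three standard facts.

*Submodularity.* If $\vee$ and $\wedge$ denote the sitewise maximum and minimum, convexity of the square gives
$$H(n\vee n')+H(n\wedge n')\le H(n)+H(n').\tag{3}$$

*Tilt symmetry.* Orient the edges and write $H=|\nabla h|^2$. For an integer field $\alpha$ on the edges, let $\mu_\alpha$ and $Z_\alpha$ belong to the energy $H_\alpha=|\nabla h+\alpha|^2$. Put
$$F(\alpha)=\ln(Z/Z_\alpha),\qquad F_0(\alpha)=\min H_\alpha-\min H,\qquad \|\alpha\|^2=\min_{g\in\mathbb R^\Lambda}|\alpha-\nabla g|^2 .$$
For the minimizing $g$ we have $H_\alpha=|\nabla(h+g)|^2+\|\alpha\|^2$. Since $d+g$ is again uniform modulo one,
$$\overline{F(\alpha)}=\beta\|\alpha\|^2,\qquad \overline{F_0(\alpha)}=\|\alpha\|^2 .\tag{4}$$
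We identify a directed dual edge crossing $e$ with the field $\pm1_e$. The sign is chosen so that the boundary $\partial U$ of a set of sites, traversed with $U$ on the left, is $\nabla1_U$. An open dual path then describes a pair of dislocations.

*Prékopa's theorem* [11]. If $f(u,t)$ is jointly log-concave, then $\int f(u,t)\,du$ is log-concave in $t$.

## III. RESULTS

### A. Barriers and relaxation times

**Theorem 1.**

(i) *For almost every substrate, $T\ln t_{\rm rel}\to\Gamma_L$ as $T\to0$.*

(ii) *For all $y\ge0$, $\mathbb P(\Gamma_L>C\ln L+y)\le e^{-cy}$.*

(iii) *For every $\delta>0$ there is $c_\delta>0$ such that $\mathbb P(\Gamma_L\ge c_\delta\ln L)\ge1-\delta$ for all large $L$.*

*In particular, $c\ln L\le\overline{\Gamma_L}\le C\ln L$.*

**Theorem 2.** *For each $T\le1$, with probability at least $1-L^{-2}$,*
$$t_{\rm rel}\le\exp\big(C\ln^3L/T\big).\tag{5}$$

In terms of the finite-size exponent $z_L(T)=\ln t_{\rm rel}/\ln L$, Theorem 1 says that $z_L(T)\sim A_L/T$ as $T\to0$. The amplitude $A_L$ stays away from zero and infinity, in probability, as $L$ grows.

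Theorem 2 also controls a quench from the flat state $n=0$. The total variation distance to equilibrium is at most $\mu(0)^{-1/2}e^{-t/t_{\rm rel}}$, and $\mu(0)\ge e^{-C\beta N}$ by Appendix A. The equilibration time therefore obeys (5) as well.

Part (i) is the usual Arrhenius law and is proved in Appendix A. The rest of this section proves (ii) and (iii).

### B. Droplet energies

Let $\rho=\nabla^{\mathsf T}\nabla h^*$, so that $\sum_x\rho_x=0$. The energy of an integer excitation $m$, and that of a droplet $U\subset\Lambda$, are
$$\mathcal E(m)=|\nabla m|^2+2\langle\rho,m\rangle\ge0,\qquad E(U)=\mathcal E(1_U).$$
From (3), and from $k^2\ge|k|$ for integers,
$$\mathcal E(m\vee m'),\ \mathcal E(m\wedge m')\le\mathcal E(m)+\mathcal E(m'),\qquad \mathcal E(m)\ge\sum_jE(\{m\ge j\}).\tag{6}$$

The vector $h^*-h^*_o$ is uniform on the Voronoi cell of $\mathbb Z^{N-1}$ for the form $H$, because this cell is a fundamental domain. Hence $\rho$, with coordinates $(\rho_x)_{x\ne o}$, is uniform on the symmetric polytope
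$$\mathcal P=\{\rho:\ E(U)\ge0\ \text{for all }U\}=\{\nabla^{\mathsf T}\eta:\ |\eta_e|\le\tfrac12\}.\tag{7}$$
The second equality is the max-flow min-cut theorem. The combinatorics of this polytope is described in Ref. [12].

For any positive definite form $q$, the set $\{\rho:q(m)+2\langle\rho,m\rangle\ge0\ \forall m\}$ is the image under $q$ of a Voronoi cell of volume one. It therefore has volume $\det q$. In particular, the volume of $\mathcal P$ is the number $\mathcal T(\Lambda)$ of spanning trees, and the same holds on any connected graph. For $U\ne\emptyset,\Lambda$ define
$$\nu(U)=\frac{\mathcal T(U)\,\mathcal T(U^c)}{2\,\mathcal T(\Lambda)} .$$

**Lemma 1.**

(a) *For any numbers $s_U\ge0$,*
$$\mathbb P\big(E(U)\ge s_U\text{ for all }U\big)\le\exp\Big(-\sum_U\nu(U)s_U\Big).\tag{8}$$

(b) *Let $b(m)$ be the mean of $m$ over a square of side $\ell$, minus its mean over the horizontal translate of that square by $t\le L-\ell$. For $0\le s<\ell/t$,*
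$$\mathbb P\big(\mathcal E(m)\ge s\,b(m)^2\text{ for all }m\big)\ge1-st/\ell .$$

(c) *If $X\ge0$ is concave on $\mathcal P$ and $\overline X\ge1$, then $\mathbb P(X<\epsilon)\le2\epsilon$ for $\epsilon\le1/2$.*

*Proof.* (a) On the face $E(U)=0$ the flow $\eta$ is saturated across $\partial U$ and free elsewhere. This face is therefore a translate of the product of the polytopes of $U$ and $U^c$. Taking $\sum_{x\in U}\rho_x$ as one coordinate, which is a unimodular change, we see that $E(U)$ has density $\nu(U)$ at $0^+$.

Let $f(t)$ be the probability in (8) with thresholds $ts_U$. Slabs along distinct facets overlap in volume $O(t^2)$, so $f(t)\le1-t\sum\nu(U)s_U+o(t)$. By Prékopa's theorem $f$ is log-concave, and $f(0)=1$. Hence $\ln f(1)\le t^{-1}\ln f(t)$ for $0<t<1$. Let $t\to0$.

(b) The event is the subset of $\mathcal P$ associated with $q(m)=|\nabla m|^2-s\,b(m)^2$. Its probability is a ratio of determinants, equal to $1-s\sup b(m)^2/|\nabla m|^2$ with the supremum over real $m$. Summing gradients along rows gives $b(m)=\langle\zeta,\nabla m\rangle$, where $|\zeta_e|\le1/\ell$ and $\sum|\zeta_e|=t$. The supremum is thus at most $t/\ell$.

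(c) The function $s\mapsto\mathbb P(X\ge s)$ is log-concave and equals one at zero. If it equals $e^{-u}$ at $\epsilon$, it is at most $e^{-us/\epsilon}$ for $s\ge\epsilon$. Then $1\le\overline X\le\epsilon+\epsilon/u$, so $u\le2\epsilon$. ∎

The right side of (8) is what one would get for independent exponential energies. This will replace independence between scales.

For a square $Q$ of side $\ell\le L/4$, let $\hat Q$ be the concentric square of side $3\ell$. Let $\mathcal U(Q)$ consist of the sets $U$ with $Q\subset U\subset\hat Q$ that are interiors of simple dual circuits. Let $U_Q$ minimize $E$ on $\mathcal U(Q)$, and put $D(Q)=E(U_Q)$.

**Lemma 2.** *There is an absolute constant $c_0>0$ such that $c_0\le\sum_{U\in\mathcal U(Q)}\nu(U)\le2$.*

The proof is in Appendix B. With (8) it gives
$$\mathbb P(D(Q)\ge s)\le e^{-c_0s},\qquad\overline{D(Q)}\le1/c_0 .\tag{9}$$

Lemma 2 also says that compact droplets of area of order $S$ have a density of states at zero energy of order $1/S$ per site. This is a static counterpart of a size distribution $S^{-2}$, to be compared with the exponent $1.9\pm0.1$ measured in Ref. [6].

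### C. Upper bound on the barriers

For a set $X$, let $W(X)$ be the minimum, over all orderings of its sites, of the largest energy $E$ of an initial segment.

We first note that $\Gamma_L\le W(\Lambda)$. Write a configuration as $n^*+m$ with $\min m=0$. Pass through the excitations $m\wedge(j+1_X)$ for $j=\max m-1,\dots,0$, where for each $j$ the set $X$ runs backwards through the initial segments of an optimal ordering. This path ends at the ground state. By (6), its excitation energy never exceeds $\mathcal E(m)+W(\Lambda)$.

Equation (6) also gives
$$W(X)\le E(X)+W(Y)\quad\text{for }X\subset Y,\qquad W\Big(\bigcup_iX_i\Big)\le\sum_iE(X_i)+\max_iW(X_i).$$
Cover $\Lambda$ by 64 squares whose side is a power of two in $(L/8,L/4]$. The children of a square $Q$ of side $\ell\ge2$ are the 36 squares of side $\ell/2$ that tile $\hat Q$. Their droplets cover $U_Q$, so
$$W(U_Q)\le D(Q)+\sum_{Q'\text{ child}}D(Q')+\max_{Q'\text{ child}}W(U_{Q'}).$$
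For $\ell=1$ we have $W(U_Q)\le72$, since $E(\{x\})\le E(\{x\})+E(\{x\}^c)=8$.

For a line of descent from a top square to a single site, let $\Sigma$ be the sum of $D$ over its squares and all their siblings. The top squares count as siblings of each other. Iterating gives
$$W(\Lambda)\le72+2\max\Sigma .\tag{10}$$
There are at most $64L^6$ lines, and each $\Sigma$ has at most $64\log_2L$ terms.

A set $U$ can belong to $\mathcal U(Q)$ for at most two dyadic values of $\ell$, hence for at most 128 terms of a given $\Sigma$. Given thresholds $s_Q\ge0$, apply (8) with $s_U=\max\{s_Q:U\in\mathcal U(Q)\}$. By Lemma 2,
$$\mathbb P\big(D(Q)\ge s_Q\text{ for all terms}\big)\le\exp\Big(-\frac{c_0}{128}\sum_Qs_Q\Big).$$
Summing over the integer parts of the $D(Q)$ yields $\overline{e^{c_0\Sigma/256}}\le L^C$. Markov's inequality and a union bound in (10) prove Theorem 1(ii). ∎

### D. Lower bound on the barriers

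We show that when a large block is raised site by site, there is a moment at which a domain wall pays a fixed energy on each of order $\ln L$ scales around one site.

Fix a flow $\eta$ representing $\rho$ in (7). Give the directed dual edge $\pm1_e$ the cost $1\pm2\eta_e\in[0,2]$. Then $E(U)$ is the cost of $\partial U$. A closed dual walk inside a square of side less than $L$ has an edge field of the form $\nabla m$. Its cost is its length plus $2\langle\rho,m\rangle$, which is affine in $\rho$.

Distances are taken in the maximum norm. Let $M\ge64$ be an even integer, put $R_k=M^k$, and let $K$ be the largest integer with $R_K\le\sqrt L$. For a dual vertex $p$ we use the following notation.

- $U_k(p)$ and $D_k(p)$ stand for $U_Q$ and $D(Q)$, where $Q$ is the square of side $2R_k$ centered at $p$. The circuit $\partial U_k(p)$ surrounds $p$ between the distances $R_k$ and $3R_k$.
- $X_k(p)$ is the least cost of a closed dual walk that stays within $L/4$ of $p$, comes within $R_k$ of $p$, and reaches distance $4R_{k+1}$. It is nonnegative and concave on $\mathcal P$.

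#### 1. Stiff scales

Call $k\in\{1,\dots,K\}$ *stiff* if $\overline{X_k}\ge1$. We show that a positive fraction of the scales are stiff.

Take $p'$ at distance $R_K$ from $p$. The optimal walk for $X_k(p)$ meets both $\partial U_k(p)$ and $\partial U_{k+1}(p)$. The same holds for $p'$, and the walk for $X_K(p')$ also meets $\partial U_{K+1}(p)$. Add two return trips that join $p$ and $p'$ to the first walks, at a total cost of at most $8M$. We obtain a closed walk through $p$ and $p'$ whose mean cost is at most
$$2\sum_{k=1}^K\overline{X_k}+2K/c_0+8M .$$

Erasing loops leaves a simple path from $p$ to $p'$ and another one back, at no greater cost. Up to integer gradients, their fields are $\alpha$ and $-\alpha$, where $\alpha$ is a fixed shortest path. As trial states they show that the cost is at least $F_0(\alpha)+F_0(-\alpha)$. By (4) this has mean $2\|\alpha\|^2$.

Every field $\alpha-\nabla g$ is a unit flow from $p$ to $p'$ on the dual lattice. Cauchy–Schwarz on concentric cutsets gives
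$$\|\alpha\|^2\ge\sum_{0\le t<R_K}\frac1{8t+4}\ge\frac K8\ln M .$$
We fix $M$ so large that $\sum_k\overline{X_k}\ge2K$ for all large $L$.

On the other hand, take a row of $8M$ squares of side $R_k/2$ with a corner at $p$. The outer boundary of the union of their droplets is admissible for $X_k(p)$. By (6) and (9), $\overline{X_k}\le8M/c_0$. Hence at least $c_0K/(8M)$ scales are stiff.

#### 2. Energy paid on one scale

Let $\mathcal B$ be a square of side $R_K$, tiled for each $k\le K$ by squares of side $R_k$. For $x\in\mathcal B$, let $Q_k(x)$ be the tile containing $x$, and fix a dual vertex $p$ adjacent to $x$. Given $\epsilon>0$ and an integer $r\ge1$, call the pair $(x,k)$ *good* if:

1. $X_k(p)\ge\epsilon$;
2. $\mathcal E(m)\ge100\,\epsilon\,b(m)^2$ for all $m$, where $b$ compares $Q_k(x)$ with its translate by $6R_{k+1}$;
3. $D_{k_\pm}(p)\le\epsilon/4$ for some $k_-\in[k-r,k-1]$ and some $k_+\in[k+2,k+r+1]$.

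The families $\mathcal U$ of different scales are disjoint. By Lemmas 1 and 2, a pair with stiff $k>r$ therefore fails to be good with probability at most
$$2\epsilon+600M\epsilon+2e^{-rc_0\epsilon/4}.$$
Choose $\epsilon$, and then $r$, to make this at most $\delta/12$.

Choose a set $\mathcal S$ of stiff scales larger than $r$, spaced at least $2r+2$ apart, with $|\mathcal S|\ge c'_\delta\ln L$. By Markov's inequality, the following event has probability at least $1-\delta/3$:
$$\text{at least }3/4\text{ of the pairs in }\mathcal B\times\mathcal S\text{ are good.}\tag{11}$$

**Lemma 3.** *Let $(x,k)$ be good, and put $U_\pm=U_{k_\pm}(p)$. If a set $V$ contains between $1/4$ and $3/4$ of $Q=Q_k(x)$, then the edges of $\partial V$ that separate two sites of $U_+\setminus U_-$ cost at least $\epsilon/2$ in total.*

*Proof.* Let $V'=(V\cup U_-)\cap U_+$. Each edge of $\partial V'$ is one of the edges in the statement or belongs to $\partial U_\pm$. By condition 3 it suffices to prove $E(V')\ge\epsilon$. Since $|U_-|\le36R_{k-1}^2\le|Q|/20$, both $V'$ and its complement contain at least $1/5$ of $Q$.

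Decompose $\partial V'$ into edge-disjoint simple directed circuits, and keep those that come within $R_k$ of $p$. The others separate no two sites of $Q$. If a retained circuit reaches distance $4R_{k+1}$, condition 1 concludes the proof.

Otherwise, note that $1_{V'}$ is constant on the part of $Q$ outside the retained circuits. Their interiors therefore cover at least $1/5$ of $Q$, and those of one orientation cover at least $1/10$. Let $U$ be the union of the latter. It misses the translate of $Q$, so $b(1_U)\ge1/10$. With the sign given by the orientation, (6) and condition 2 give $E(V')\ge\mathcal E(\pm1_U)\ge\epsilon$. ∎

#### 3. Raising a block

Assume (11) and put $B=\epsilon|\mathcal S|/8$. We claim that every sequence of sets $V_0=\emptyset,\dots,V_t\supset\mathcal B$ with $|V_i\setminus V_{i-1}|\le1$ has $\max_iE(V_i)\ge B$.

We may take the sequence to be increasing, by an argument of Bienstock and Seymour [13]. Among counterexamples of length $t$, minimize first $\sum E(V_i)$ and then $\sum|V_i|$. We have $E(V_{i-1}\cup V_i)\ge E(V_i)$, since otherwise the union could replace $V_i$. By (3), $E(V_{i-1}\cap V_i)\le E(V_{i-1})$. The intersection can thus replace $V_{i-1}$, and minimality forces $V_{i-1}\subset V_i$.

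Let $V(x)$ be the first set that contains $x$. As $x$ runs over a tile $Q$, the number $|V(x)\cap Q|$ takes each of the values $1,\dots,|Q|$ once. So $V(x)$ contains between $1/4$ and $3/4$ of $Q_k(x)$ for at least half of the pairs $(x,k)$. By (11), there is an $x$ for which at least $|\mathcal S|/4$ scales have this property and are good. Their regions $U_+\setminus U_-$ are disjoint, and all costs are nonnegative. Lemma 3 gives $E(V(x))\ge B$, which proves the claim.

By the symmetry $\rho\to-\rho$, the analogous claim holds with probability at least $1-\delta/3$ for lowering a translate $\mathcal B'$ of $\mathcal B$ disjoint from $\hat{\mathcal B}$. By (9), $D(\mathcal B)\le B/2$ with probability at least $1-\delta/3$ for large $L$.

On these three events, consider any path from $n^*$ to $n^*+1_{U_{\mathcal B}}$. It lifts to excitations $m_i$ going from $0$ to $1_{U_{\mathcal B}}+j$, for some integer $j$. If $j\ge0$, the sets $\{m_i\ge1\}$ end by covering $\mathcal B$. If $j<0$, the sets $\{m_i\le-1\}$ end by covering $\mathcal B'$. In both cases (6) gives $\max_i\mathcal E(m_i)\ge B$. Hence $\Gamma_L\ge B/2$, which proves Theorem 1(iii). ∎

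## IV. CAN ENTROPY CREATE LARGER BARRIERS?

At fixed $T$ a typical configuration has an extensive excitation energy, so Theorem 1 gives no useful bound. We need a version of (6) that includes entropy. We obtain it by taking maxima and minima of maps that generate random configurations from a common noise.

This builds on the use of monotone transport by Knothe [14], and on the transport proofs by Gozlan, Roberto, Samson and Tetali of the Ahlswede–Daykin and Klartag–Lehec inequalities [15]. The repeated cutting below is modeled on planar separators and sweeps along shortest paths [16].

### A. Trial maps

Number the sites starting from $o$, and let $\omega$ be uniform in $(0,1)^N$. A *trial map* is a measurable function $S(\omega)\in\mathbb R^N$ with the following properties:

- $S_x$ depends only on $\omega_1,\dots,\omega_x$;
- $S_x$ is strictly increasing in $\omega_x$, with positive derivative almost everywhere;
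- $S_o-\omega_o$ is a constant integer.

Its integer part $\lfloor S\rfloor$ is a random configuration. With $J_S=\prod_x\partial S_x/\partial\omega_x$, define the *action*
$$\mathcal I_\alpha(S)=\beta H_\alpha(\lfloor S\rfloor)+\ln Z-\ln J_S,\qquad\mathcal I=\mathcal I_0 .$$
It is a function of $\omega$ and is unchanged by a global integer shift of $S$. Statements about actions hold for almost every $\omega$.

For a law $\pi$ on configurations, the *Knothe map* consists of the successive conditional quantile functions of the density $\pi(\lfloor y\rfloor)$ on $[0,1)\times\mathbb R^{N-1}$. Its integer part has law $\pi$, and $J_S=1/\pi(\lfloor S\rfloor)$. Let $a_\alpha$ be the Knothe map of $\mu_\alpha$, and put $a=a_0$. Then
$$\mathcal I(a)=0,\qquad\mathcal I_\alpha(a_\alpha)=F(\alpha).$$

**Lemma 4.**

(a) *For every trial map $S$, set of configurations $\mathcal A$ and real $y$,*
$$\mathrm{Prob}_\omega\big(\mathcal I(S)\le y,\ \lfloor S\rfloor\in\mathcal A\big)\le e^y\mu(\mathcal A).$$

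(b) $\mathcal I(S\vee S')+\mathcal I(S\wedge S')\le\mathcal I(S)+\mathcal I(S')$.

(c) *Let $S_1,\dots,S_k$ be trial maps, let $\alpha_1+\dots+\alpha_k=0$ be integer fields, and put $s=\sum_i\lfloor S_i\rfloor$. There are trial maps $S^{(m)}$, $m\in\mathbb Z$, with $S^{(m+k)}=S^{(m)}+1$ and*
$$\lfloor S^{(m)}\rfloor=\Big\lfloor\frac{s+m}k\Big\rfloor,\qquad\sum_{m=0}^{k-1}\mathcal I(S^{(m)})\le\sum_i\mathcal I_{\alpha_i}(S_i).\tag{12}$$

*Proof.* (a) For increasing $u$ and $f\ge0$ we have $\int f(u)u'\le\int f$. Applying this to $\omega_N,\dots,\omega_1$ in turn gives $\int e^{-\mathcal I(S)}1_{\mathcal A}(\lfloor S\rfloor)\,d\omega\le\mu(\mathcal A)$.

(b) Two monotone functions have equal derivatives almost everywhere on the set where they agree. Hence $J_{S\vee S'}J_{S\wedge S'}=J_SJ_{S'}$, and (3) applies to the energies.

(c) At each site set
$$S^{(m)}=\sup\Big\{t\in\mathbb R:\ \sum_i\lfloor S_i-t\rfloor+m\ge0\Big\}.$$
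These numbers list the multiset $\bigcup_i(S_i+\mathbb Z)$ in increasing order. If every $S_i$ increases by at least $\epsilon$, so does $S^{(m)}$. Taking integer $t$ gives the formula for the integer part.

Modulo integers, $S^{(0)},\dots,S^{(k-1)}$ are at each site a permutation of the $S_i$. As in (b), the derivatives are permuted too, so the product of the Jacobians is unchanged.

On each edge, the $k$ integers $\nabla\lfloor S^{(m)}\rfloor$ have sum $\nabla s$ and differ from one another by at most one. The $k$ integers $\nabla\lfloor S_i\rfloor+\alpha_i$ have the same sum. By convexity of $u\mapsto(\nabla d+u)^2$, the former have no more energy than the latter. ∎

Part (c) turns surfaces whose dislocations cancel into surfaces without dislocations.

### B. Cuts produced by dislocations

Cut the dual torus open into an $L\times L$ grid. Take shortest paths in this grid from a fixed dual vertex to each of the others, and add two straight loops winding around the torus in the two directions. Their fields $\phi_1,\dots,\phi_{N+1}$ form a basis of the integer edge fields modulo integer gradients.

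They satisfy $\|\phi_i\|^2\le C\ln L$. For a path, compare with the unit electrical current in the grid. For a loop, average over its parallel translates.

For each edge $e$ we can write
$$1_e=\sum_is_{ei}\phi_i+\nabla g_e .\tag{13}$$
Here at most three $s_{ei}$ are nonzero, and these equal $\pm1$. The function $g_e$ is integer-valued, with $g_e(o)=0$ and $|g_e|\le4L$.

We apply Lemma 4(c) to the following $3N+1$ *packets*, each with $k\le4$.

- For each $i$, take the maps $a_{\phi_i},a_{-\phi_i}$ with fields $\phi_i,-\phi_i$.
- For each $e$, take the map $a+g_e$ with field $1_e-\nabla g_e$, together with the maps $a_{-s_{ei}\phi_i}$ with fields $-s_{ei}\phi_i$ for $s_{ei}\ne0$.

With $h=\lfloor a\rfloor+d$, the right sides of (12) are
$$Y_i=F(\phi_i)+F(-\phi_i),\qquad Y_e=\beta(1+2\nabla_eh)+\sum_{s_{ei}\ne0}F(-s_{ei}\phi_i).$$

**Lemma 5.** *With probability at least $1-L^{-2}$ over the disorder, the event that all packets have $Y\le C\beta\ln^2L$ has $\omega$-probability at least $15/16$.*

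*Proof.* In this proof probabilities refer to $d$ and $\omega$ together. The function
$$\Psi_\alpha(h)=\ln\sum_{m:\,m_o=0}\exp\big(-\beta|\nabla m+\alpha|^2-2\beta\langle\nabla h,\nabla m+\alpha\rangle\big)$$
is convex and equals $\ln Z_\alpha+\beta H$. So $h$ has the log-concave density $e^{-\Psi_0}$ on $[0,1)\times\mathbb R^{N-1}$, and $F(\alpha)=\Psi_0-\Psi_\alpha$.

Each $Y$ is an affine function of $h$ plus at most three terms $F$. Hence $\Psi_0-Y/3$ is convex. By Prékopa's theorem,
$$f(\lambda)=\mathbb E\min\{1,e^{Y/3-\lambda}\}=\int e^{-\max\{\Psi_0,\ \Psi_0-Y/3+\lambda\}}\,dh$$
is log-concave.

By (12) and Lemma 4(a), $\mathbb P(Y\le-y)\le4e^{-y/4}$ for $y\ge0$. In particular $f(-4)\ge0.8$. By (4) and the symmetry $\nabla h\to-\nabla h$, we have $\mathbb EY\le C\beta\ln L$. Thus $\mathbb E\max(Y,0)\le y_0:=16+C\beta\ln L$, and
$$f(4y_0/3+2)\le1/4+e^{-2}<0.4 .$$
Since $\mathbb P(Y\ge3\lambda)\le f(\lambda)$, log-concavity gives
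$$\mathbb P\big(Y\ge s(4y_0+18)\big)\le2^{-s}\qquad(s\ge1).$$
Take $s=5\log_2L$ and sum over the packets. The total is at most $4L^{-3}$, and Markov's inequality in $d$ concludes the proof. ∎

For each packet put $v=\sum_i\lfloor S_i\rfloor-k\lfloor a\rfloor$. By (12), its level sets are
$$\{v\ge j\}=\{\lfloor S^{(k-j)}\rfloor>\lfloor a\rfloor\}.\tag{14}$$
These sets can split any set of sites, even one that depends on $\omega$.

**Lemma 6.** *For every $\omega$ and every $A\subset\Lambda$ with $|A|\ge2$, some set (14) contains between $1/64$ and $63/64$ of $A$.*

*Proof.* Let $u_i=\lfloor a_{\phi_i}\rfloor-\lfloor a\rfloor$ and
$$w_e=v_e-\sum_{i:\,s_{ei}=1}v_i=g_e-\sum_is_{ei}u_i .$$
For a site $z$, multiply (13) by $\nabla_e1_{\{z\}}$ and sum over $e$. The left side is a gradient, so the coefficient of each $\phi_i$ vanishes. Therefore
$$\sum_e\nabla_e1_{\{z\}}\,w_e(x)=1_{x=z}-1_{z=o}.\tag{15}$$

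Suppose the lemma fails. Then each $v$ takes one value on more than $31/32$ of $A$. Let $\tilde w_e$ be the number obtained from $w_e$ by replacing each $v$ with this value.

At most 16 functions $v$ occur in (15). They take their majority values simultaneously on more than half of $A$, hence at some site $x\ne z$. So $\sum_e\nabla_e1_{\{z\}}\,\tilde w_e=-1_{z=o}$ for every $z$. Summing over $z$ gives $0=-1$, a contradiction. ∎

### C. Absence of bottlenecks

We now prove Theorem 2. Fix a substrate as in Lemma 5, and a set of configurations $\mathcal A$ with $0<\mu(\mathcal A)\le1/2$. Let $\partial\mathcal A$ consist of the configurations, inside or outside $\mathcal A$, that have a neighbor of at least equal weight on the other side. The equilibrium flux out of $\mathcal A$ is at least $\mu(\partial\mathcal A)/8$.

Cheeger's inequality [17] gives $t_{\rm rel}\le8N/\Phi^2$, where $\Phi$ is the infimum of this flux divided by $\mu(\mathcal A)$. It therefore suffices to show
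$$\mu(\partial\mathcal A)\ge e^{-C\beta\ln^3L}\mu(\mathcal A).\tag{16}$$
Let $\mathcal A_0=\mathcal A\cap\{H\le L^6\}$. By Appendix A, either $\mu(\partial\mathcal A)\ge\mu(\mathcal A)/4$ or $\mu(\mathcal A_0)\ge\mu(\mathcal A)/2$. We may assume the latter. Let $a'$ be $4L^4$ plus the Knothe map of $\mu(\cdot\,|\mathcal A_0)$, so that $\mathcal I(a')=-\ln\mu(\mathcal A_0)$.

Call *elementary* the maps $a$, $a+1$, $a'-j$, and $S^{(k-j)}$ for all packets, with $|j|\le L^5$. Let $\mathcal F$ be the family of nested expressions
$$S_1*(S_2*(\cdots*S_t)),\qquad t\le140\ln L,$$
where the $S_i$ are elementary and each $*$ is $\vee$ or $\wedge$. This family does not depend on $\omega$, and $\ln|\mathcal F|\le C\ln^2L$.

With $\omega$-probability at least $1/4$, the following hold together:

1. $\lfloor a\rfloor\notin\mathcal A$;
2. all packets have $Y\le C\beta\ln^2L$;
3. $\mathcal I(S)\ge-\ln(16|\mathcal F|)$ for all $S\in\mathcal F$;
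4. $\lfloor a\rfloor$ and all $\lfloor a_{\pm\phi_i}\rfloor$ are bounded by $2L^4$ in absolute value.

Indeed, the first has probability at least $1/2$. Each of the others fails with probability at most $1/16$, by Lemma 5, Lemma 4(a) and Appendix A respectively.

Fix such an $\omega$. Then all $|v|<L^5$, and $0\le\lfloor a'\rfloor-\lfloor a\rfloor\le8L^4$. By (12) and properties 2 and 3, every elementary map other than the $a'-j$ has action at most $C\beta\ln^2L$.

Split $\Lambda$ repeatedly by Lemma 6 until single sites remain. This takes at most $130\ln L$ generations. When $A$ is split by $U$, list the sites of $A\cap U$ before those of $A\setminus U$. This defines an ordering of $\Lambda$.

An initial segment of $A$ either lies in $A\cap U$ or contains it. It is therefore of the form $A\cap(U\cap U')$ or $A\cap(U\cup U')$, where $U'$ selects an initial segment of one of the two parts. By induction and (14), every initial segment $X$ of $\Lambda$ equals $\{\lfloor G_X\rfloor>\lfloor a\rfloor\}$ for a nested expression $G_X$. This expression has at most $130\ln L+1$ terms and does not involve $a'$.

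Now consider
$$S_{j,X}=(a'-j)\wedge\big(a\vee((a+1)\wedge G_X)\big)\in\mathcal F .$$
Up to a global shift, its integer part is $\lfloor a'\rfloor\wedge(\lfloor a\rfloor+j+1_X)$. Let $j$ decrease from $8L^4-1$ to $0$, and for each $j$ let $X$ shrink from $\Lambda$ to $\emptyset$. This is a path of single moves from $\lfloor a'\rfloor\in\mathcal A$ to $\lfloor a\rfloor\notin\mathcal A$. It must visit $\partial\mathcal A$.

Apply Lemma 4(b) once for each operation in $S_{j,X}$. The expression with the opposite operation also belongs to $\mathcal F$, so property 3 bounds its action from below. There are $O(\ln L)$ operations, hence
$$\mathcal I(S_{j,X})\le-\ln\mu(\mathcal A_0)+C\beta\ln^3L .$$
Thus, with probability at least $1/4$, some member of $\mathcal F$ obeys this bound and has its integer part in $\partial\mathcal A$. Lemma 4(a) and a union bound give
$$\frac14\le|\mathcal F|\,e^{C\beta\ln^3L}\,\frac{\mu(\partial\mathcal A)}{\mu(\mathcal A_0)} .$$
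This proves (16) and Theorem 2. ∎

## V. CONCLUSION

We have shown that the activation energy of the SOS model on a disordered substrate is of order $\ln L$. The logarithm is a sum over length scales. Droplets of any size can be found at an energy of order one, which gives the upper bound. Flipping a large droplet forces walls on a positive fraction of all smaller scales at once, which gives the lower bound. This establishes the mechanism that Schehr and Rieger proposed for $z\propto1/T$. At each fixed temperature of the glass phase the relaxation time is at most quasi-polynomial, so $\psi=\theta=0$.

Theorem 1 takes $T\to0$ before $L\to\infty$. In the opposite order we obtain only $Tz_L(T)\le C\ln^2L$, and we have not proved that $z(T)$ is finite. The two extra logarithms come from the free energy of dislocations and from the union bounds of Section IV. We have also not shown that $\Gamma_L/\ln L$ converges. The simulations of Ref. [6] suggest the amplitude $4T^*\simeq1.6$, provided that the growth length and the spectral gap are governed by the same barriers.

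## APPENDIX A: High energies and the Arrhenius law

*Height bounds.* Let $\alpha$ be $0$ or one of the $\pm\phi_i$. The term $n=0$ gives $Z_\alpha\ge e^{-8\beta N}$. Keeping only the edges of a spanning tree gives $\sum_ne^{-\beta H_\alpha/2}\le4^N$. Hence $\mu(0)\ge e^{-C\beta N}$ and $\mu_\alpha(H_\alpha>L^6)\le e^{-L}$. Moreover, $H_\alpha\le L^6$ and $n_o=0$ imply $|n_x|\le2L^4$.

*Descent.* Call $n$ *high* if $H>L^6$, and *low* otherwise. The smallest nonzero eigenvalue of $\nabla^{\mathsf T}\nabla$ is at least $16/L^2$. A high configuration therefore has a site where $|\nabla^{\mathsf T}\nabla h|>4L$. One move there, $n\to\sigma n$, lowers the energy by more than $8L-4\ge\ln(8N)$. Each configuration has at most $2N$ preimages under $\sigma$, so for $f\ge0$,
$$\sum_{n\text{ high}}\mu(n)f(\sigma n)\le\tfrac14\sum_n\mu(n)f(n).\tag{A1}$$
A high $n\in\mathcal A$ either has $\sigma n\in\mathcal A$ or lies in $\partial\mathcal A$. Hence $\mu(\mathcal A\setminus\mathcal A_0)\le\mu(\mathcal A)/4+\mu(\partial\mathcal A)$, which gives the alternative used in Section IV C.

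*Proof of Theorem 1(i).* By descent, the supremum in (2) is attained among the finitely many low configurations. Let $\mathcal D$ be the Dirichlet form and let $f(n^*)=0$. By (A1),
$$\|f\|_{L^2(\mu)}\le\|f1_{\rm low}\|_{L^2(\mu)}+2\mathcal D(f)^{1/2}+\tfrac12\|f\|_{L^2(\mu)} .$$
Cauchy–Schwarz along an optimal simple path of length $l_n$ from $n$ to $n^*$ gives $\mu(n)f(n)^2\le4l_ne^{\beta\Gamma_L}\mathcal D(f)$. Hence $t_{\rm rel}\le C(L,d)\,e^{\beta\Gamma_L}$.

Conversely, suppose $\Gamma_L>0$ and let $n$ attain the supremum. Let $\mathcal A$ be the finite set reachable from $n$ through energies below $H(n)+\Gamma_L$. It excludes $n^*$. The variance of $1_{\mathcal A}$ is at least $\mu(n)\mu(n^*)$, while $\mathcal D(1_{\mathcal A})\le N|\mathcal A|\,\mu(n)e^{-\beta\Gamma_L}$. Since $\mu(n^*)\to1$, the matching lower bound follows. If $\Gamma_L=0$, use $t_{\rm rel}\ge1/(2N)$. ∎

## APPENDIX B: Proof of Lemma 2

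For the upper bound, take $t=2\ell$ in Lemma 1(b), so that $b(1_U)=1$ on $\mathcal U(Q)$. Comparison with (8) gives $1-2s\le\exp(-s\sum_{\mathcal U(Q)}\nu)$. Let $s\to0$.

For the lower bound, note that $2\nu(U)$ is the probability that a uniform spanning tree avoids all edges across $\partial U$ except a prescribed one. This probability is a product of factors $1-R_{\rm eff}$, with effective resistances computed as these edges are deleted in turn. By Rayleigh monotonicity it can only decrease when $\Lambda$ is replaced by the box of side $3\ell+2$ around $Q$.

Let $\Omega$ be the set of plaquettes of this box, $\Delta_\Omega$ its Dirichlet Laplacian, and $\gamma=\partial U$. By planar duality and the matrix-tree theorem, the probability in the box is
$$\mathcal C(\gamma)\,\frac{\det\Delta_{\Omega\setminus\gamma}}{\det\Delta_\Omega},$$
where $\mathcal C(\gamma)$ is the dual conductance between $\gamma$ and the outer face. They are joined by $\ell+1$ edge-disjoint horizontal paths of length at most $\ell+1$, so $\mathcal C(\gamma)\ge1$.

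The ratio of determinants is a product of diagonal Green functions and therefore increases with $\Omega$. We replace $\Omega$ by the annulus $\Omega'$ obtained by removing the plaquettes inside $Q$. The simple circuits that wind around $\Omega'$ are exactly the boundaries of the sets in $\mathcal U(Q)$.

Thread a flux $\vartheta$ through the annulus. Forman's formula [18] states that
$$\det\Delta^\vartheta_{\Omega'}=\sum_{\{\gamma_1,\dots,\gamma_k\}}(2-2\cos\vartheta)^k\det\Delta_{\Omega'\setminus\bigcup\gamma_i},$$
where the sum is over collections of disjoint unoriented winding circuits. Comparing the term in $\vartheta^2$ with the random walk expansion of $\ln\det\Delta^\vartheta_{\Omega'}$ gives
$$\sum_\gamma\frac{\det\Delta_{\Omega'\setminus\gamma}}{\det\Delta_{\Omega'}}=\frac12\sum_\xi\frac{4^{-|\xi|}}{|\xi|}\,\mathrm{wind}(\xi)^2 .$$
Here $\xi$ runs over the rooted closed walks in $\Omega'$.

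There are of order $\ell^2$ roots in the middle of the annulus, and of order $\ell^2$ even lengths in $[\ell^2,2\ell^2]$. For each such choice, a random walk returns to its root, stays in $\Omega'$ and winds once with probability at least $c\ell^{-2}$. This follows from the local limit theorem and the invariance principle for bridges. The sum is thus bounded below for large $\ell$. For each of the remaining $\ell$ it is positive and independent of $L$. ∎
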